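\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\APk}{\mathrm{AP}_k}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Var}{Var}
\DeclarePairedDelimiter{\br}{\llbracket}{\rrbracket}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
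\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{Upper tails for arithmetic progressions via stars and tilting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $X$ count the $k$-term arithmetic progressions in a random subset of
  $\{1,\dotsc,N\}$ of density $p=o(1)$. Harel, Mousset, and Samotij found the
  asymptotics of $\log\Pr(X\ge\Ex[X]+t)$ in three regimes, Gaussian, Poisson,
  and localised, using a different method in each. We give a short,
  self-contained proof of their theorem in which the regimes share one
  argument. We greedily remove stars from the random set until all degrees are
  small, and we compute the exponential moments of $X$ on sets with small
  degrees. The proof needs no martingales, high moments, or enumeration of
  clusters. It also covers the densities $p=\Theta(N^{-1/(k-1)})$ that separate
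  the Gaussian regime from the Poisson regime.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $k\ge3$. Let $\APk$ be the family of $k$-term arithmetic
progressions in $\br N\coloneqq\{1,\dotsc,N\}$, viewed as $k$-element sets, and
let $A_k(U)$ be the number of them that lie inside a set $U\subseteq\br N$. Let
$\bR$ contain each element of $\br N$ independently with probability $p$, and put
\[
  X\coloneqq A_k(\bR),\qquad \mu\coloneqq\Ex[X],\qquad \sigma^2\coloneqq\Var(X).
\]
We study $\log\Pr(X\ge\mu+t)$ as $N\to\infty$, where $p=p(N)$ tends to zero and
$t=t(N)$ is much larger than $\sigma$.

The first results concerned deviations $t$ of order $\mu$. Janson and
Ruci\'nski~\cite{JR11} determined the logarithmic tail up to a factor of
$\log(1/p)$, and Warnke~\cite{War17} determined it up to a constant factor.
Building on the nonlinear large-deviation theory of
Chatterjee--Dembo~\cite{CD16} and Eldan~\cite{Eld18},
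Bhattacharya--Ganguly--Shao--Zhao~\cite{BGSZ20} found the leading constant when
$p$ decays slowly enough, and Harel--Mousset--Samotij~\cite{HMS22} removed this
restriction. Parts of the range $t\ll\mu$ were treated in~\cite{BGSZ20,War17}
and by Griffiths--Koch--Secco~\cite{GKS}. Finally, Harel, Mousset, and
Samotij~\cite{HMS24} solved the problem for all $p$ and $t$ outside a few
boundary cases. The purpose of this paper is to give a simpler proof of their
theorem.

\subsection{Main results}

Write $L\coloneqq\log(1/p)$ and
\[
  \Po(x)\coloneqq\int_0^x\log(1+y)\,dy=(1+x)\log(1+x)-x .
\]
Let $\Psi(t)$ be the least size of a set $U\subseteq\br N$ with
$\Ex[X\mid U\subseteq\bR]\ge\mu+t$, and let $\Psi(t)=\infty$ if there is no such
set. The following regimes were introduced in~\cite{HMS24}.

\begin{definition}
  Suppose that $\Omega(N^{-2/k})\le p\ll1$. The sequence $(p,t)$ is
  \begin{itemize}
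  \item \emph{Gaussian} if $p\gg N^{-1/(k-1)}$, $t\gg\sigma$, and
    $t^2/\sigma^2\ll\sqrt t\,L$;
  \item \emph{Poisson} if $p\ll N^{-1/(k-1)}$, $t\gg\sigma$, and
    $\mu\Po(t/\mu)\ll\sqrt t\,L$;
  \item \emph{localised} if $p>N^{-1/(k-1)}$ and $t^2/\sigma^2\gg\sqrt t\,L$, or
    if $p\le N^{-1/(k-1)}$ and $\mu\Po(t/\mu)\gg\sqrt t\,L$.
  \end{itemize}
\end{definition}

\begin{theorem}[{\cite[Theorem~1.1]{HMS24}}]\label{thm:HMS}
  For every fixed $k\ge3$,
  \[
    -\log\Pr(X\ge\mu+t)=(1+o(1))\cdot
    \begin{cases}
      t^2/(2\sigma^2) & \text{in the Gaussian regime},\\
      \mu\Po(t/\mu) & \text{in the Poisson regime},\\
      \Psi(t)L & \text{in the localised regime}.
    \end{cases}
  \]
  In the localised regime, $\Psi(t)=(1+o(1))\sqrt{2(k-1)t}$ whenever
  $\mu+t\le|\APk|$.
\end{theorem}

Our argument does not distinguish between the first two regimes. Both are
described by the rate
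\[
  I\coloneqq\sigma^2\Po(t/\sigma^2),
\]
and we shall deduce Theorem~\ref{thm:HMS} from the following statement.

\begin{theorem}\label{thm:main}
  Fix $k\ge3$ and suppose that $\Omega(N^{-2/k})\le p\ll1$ and $t\gg\sigma$.
  \begin{enumerate}[(a)]
  \item If $I\ll\sqrt t\,L$, then $-\log\Pr(X\ge\mu+t)=(1+o(1))I$.
  \item If $I\gg\sqrt t\,L$ and $\mu+t\le|\APk|$, then
    $\Psi(t)=(1+o(1))\sqrt{2(k-1)t}$ and
    \[
      -\log\Pr(X\ge\mu+t)=(1+o(1))\sqrt{2(k-1)t}\,L .
    \]
  \end{enumerate}
\end{theorem}

\begin{remark}
  Part~(a) includes the densities $p=\Theta(N^{-1/(k-1)})$, which are neither
  Gaussian nor Poisson. Like Theorem~\ref{thm:HMS}, it leaves out the window
  $I=\Theta(\sqrt t\,L)$.
\end{remark}

The proof has two main steps. Call a set \emph{tame} if no number forms more
than $d$ progressions with its elements, for a suitable threshold $d$. In the
first step, we remove stars from $\bR$, one at a time, until the remainder is
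tame. The removed set $W$ is very unlikely to be large. When it is small, only
$o(t)$ progressions in $\bR$ meet both $W$ and $\bR\setminus W$. In the second
step, we restrict the law of $\bR$ to tame sets and tilt it by $e^{\theta X}$.
This changes the probability of containing a given small set in a controlled
way, which is enough to show that the tilted mean of $X$ is
$\mu+(1+o(1))\sigma^2(e^\theta-1)+o(1)$.

In case~(a), the set $W$ is too small to matter, and the formula for the tilted
mean gives both the upper and the lower bound. In case~(b), the same formula
shows that the tame part contributes almost none of the $t$ extra progressions.
These must then lie in $W$, which has only $O(\sqrt t)$ elements, and a union
bound finishes the proof.

\subsection{Related works}

The proof in~\cite{HMS24} uses a truncated martingale inequality in the Gaussian
regime, an enumeration of clusters for factorial moments in the Poisson regime,
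and conditioned moments in the localised regime. The last two arguments rest on
an estimate for the probability of containing a small
`seed'~\cite[Theorem~1.2]{HMS24}. We neither use nor reprove that estimate, and
our proof does not depend on any result from the literature beyond textbook
inequalities. Several of its ideas, however, have earlier sources.

Reducing degrees by removing disjoint stars is the approach of
Warnke~\cite{War17}, which develops ideas of Spencer~\cite{Spe90} and
Janson--Ruci\'nski~\cite{JR04}. Sequences of stars that may overlap their
predecessors appear in~\cite[Section~5.2]{HMS24}, where they control an error
term. Here such a sequence separates $\bR$ into two parts that barely interact.
Bounding the derivative of the moment generating function by planting one term
of the sum is the method of Chatterjee~\cite{Cha12} and of
Ghosh--Goldstein~\cite{GG11}. We apply it under the tilted measure on tame sets,
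where it gives matching bounds in both directions. Our lower bound in case~(a)
is then Cram\'er's change of measure. Finally, Lemma~\ref{lem:fingerprint}
describes a set by a small `fingerprint', in the spirit of the container
method~\cite{BMS15,ST15} and of the counting of cores in~\cite{HMS22,HMS24}.

\subsection{Organisation}

Section~\ref{sec:prelim} collects elementary estimates, derives
Theorem~\ref{thm:HMS} from Theorem~\ref{thm:main}, and fixes the parameters. The
two main steps occupy Sections~\ref{sec:stars} and~\ref{sec:tilt}. Parts~(b)
and~(a) of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:local}
and~\ref{sec:global}, respectively.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\Omega(N^{-2/k})\le p\ll1$ and $N$ is sufficiently large. The
letters $B$ and $B'$ always denote members of $\APk$, and
$\nu\coloneqq Np^{k-1}$.

\subsection{Counting progressions}

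For $v\in\br N$ and $U\subseteq\br N$, define
\[
  \cB_v\coloneqq\{B\setminus\{v\}:v\in B\in\APk\}
  \qquad\text{and}\qquad
  \deg_U(v)\coloneqq|\{F\in\cB_v:F\subseteq U\}|.
\]
We do not require that $v\in U$. One number lies in at most $kN$ progressions,
and two numbers lie together in at most $\binom k2$. This gives the first two
assertions below, and the third follows from the second by choosing sets
greedily.

\begin{fact}\label{fact:link}
  We have $|\cB_v|\le kN$. At most $k^2|W|$ members of $\cB_v$ meet a given set
  $W$. Every $\cF\subseteq\cB_v$ contains at least $|\cF|/k^3$ pairwise
  disjoint sets.
\end{fact}

The next lemma is the asymptotic form of a theorem of Green--Sisask~\cite{GS08}
(for $k=3$) and of~\cite{BGSZ20}. We include a proof.

\begin{lemma}\label{lem:extremal}
  Every $U\subseteq\br N$ satisfies $A_k(U)\le\frac{|U|^2}{2(k-1)}$. Moreover,
  $A_k(\br n)=\frac{n^2}{2(k-1)}-O(n)$ for $n\le N$.
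\end{lemma}

\begin{proof}
  Split $U$ into consecutive blocks $U_1<\dotsb<U_{k-1}$ whose sizes differ by
  at most one. Given a progression $x_1<\dotsb<x_k$ in $U$, take the least
  $j\in\br{k-1}$ with $x_{j+1}\in U_1\cup\dotsb\cup U_j$. By minimality,
  $x_j\notin U_1\cup\dotsb\cup U_{j-1}$, so $x_j,x_{j+1}\in U_j$. This pair
  determines $j$, and hence the progression. Therefore
  $A_k(U)\le\sum_j\binom{|U_j|}2\le\frac{|U|}2\cdot\frac{|U|}{k-1}$. The second
  assertion holds because $A_k(\br n)=\sum_{b\ge1}\max\{n-(k-1)b,0\}$.
\end{proof}

In particular, $\mu=\Theta(N^2p^k)=\Omega(1)$. Let $\Delta$ be the sum of
$p^{|B\cup B'|}$ over all ordered pairs of distinct, intersecting progressions.
Since $\sigma^2=\sum_{B\cap B'\ne\emptyset}(p^{|B\cup B'|}-p^{2k})$, we have
\begin{equation}\label{eq:variance}
  \sigma^2=(1+o(1))(\mu+\Delta),\qquad
  \Delta=O\big(\mu(\nu+p)\big),\qquad
  \sigma^2=\Omega(\nu^3/p).
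\end{equation}
The second estimate holds because each $B$ meets $O(N)$ progressions in one
element and $O(1)$ in more than one. For the third, Cauchy--Schwarz shows that
there are at least $\frac1k\sum_v|\cB_v|^2=\Omega(N^3)$ intersecting pairs, and
$N^3p^{2k-1}=\nu^3p^{2-k}\ge\nu^3/p$.

\subsection{Derivation of Theorem~\ref{thm:HMS} from Theorem~\ref{thm:main}}

As $\log(1+y)$ is increasing and concave, for all $x\ge0$ and $a\ge1$,
\begin{equation}\label{eq:Po}
  \tfrac12x\log(1+x)\le\Po(x)\le x\log(1+x)
  \qquad\text{and}\qquad
  \Po(x)\le\Po(ax)\le a^2\Po(x).
\end{equation}
Thus $I=\Omega(\min\{t^2/\sigma^2,t\})$ and $I\le t^2/\sigma^2$. Note also that
$\nu\ge1$ implies $\sigma\gg L$, by~\eqref{eq:variance}.

In the Gaussian regime, $t^{3/2}\ll\sigma^2L\ll\sigma^3$. Hence $t\ll\sigma^2$
and $I=(1+o(1))t^2/(2\sigma^2)$. In the Poisson regime, $\sigma^2=(1+o(1))\mu$,
so $I=(1+o(1))\mu\Po(t/\mu)$ by~\eqref{eq:Po}. In both cases, part~(a) applies.

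In the localised regime, we may assume that $\mu+t\le|\APk|$, since otherwise
both sides are infinite. If $\nu\le1$, then $\sigma^2=\Theta(\mu)$ and
$I=\Theta(\mu\Po(t/\mu))\gg\sqrt t\,L$. If $\nu>1$, then either $t\le\sigma^2$
and $I=\Omega(t^2/\sigma^2)\gg\sqrt t\,L$, or $\sqrt t>\sigma\gg L$ and
$I=\Omega(t)\gg\sqrt t\,L$. In all cases $t^2/\sigma^2\ge I\gg\sqrt t\,L$. As
$\sigma=\Omega(1)$, this forces $t\to\infty$ and then $t\gg\sigma$. So part~(b)
applies.\qed

\subsection{Choice of parameters}

From now on, we assume that $t\gg\sigma$, so that $t\to\infty$ and $I\to\infty$.
Let $K\ge2$ be a constant, to be chosen in Sections~\ref{sec:local}
and~\ref{sec:global}, and define
\[
  \lambda\coloneqq\min\Big\{\log\Big(1+\frac t{\sigma^2}\Big),\frac L{\sqrt t}\Big\},
  \qquad
  m\coloneqq\frac{K\lambda t}L,
  \qquad
  r\coloneqq\big\lceil200k+p^{-1/8}(\nu+pm)\big\rceil,
  \qquad
  d\coloneqq2k^3r.
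\]
Here $\lambda$ is the scale of the tilt, $m$ is the number of elements that we
may remove, $r$ is the size of a star, and $d$ is the degree threshold. We also
put $c\coloneqq1/(16k)$ and $q\coloneqq p^{1-c}$.

\begin{lemma}\label{lem:parameters}
  The following hold:
  \begin{enumerate}[(i)]
  \item $\lambda(\nu+pm)\le p^{1/4}$;
  \item $\lambda d=o(L)$ and $dm=o(t)$;
  \item $\Delta\,(e^{2kK\lambda d}-1)=o(\sigma^2)$;
  \item $rL\ge200\log N$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We have $\lambda\le(t/\sigma^2)^{1/3}(L/\sqrt t)^{2/3}=(L/\sigma)^{2/3}$, so
  $\lambda\nu=O(p^{1/3}L^{2/3})$ by~\eqref{eq:variance}. Also
  $\lambda pm=Kp\lambda^2t/L\le KpL$. This proves~(i), which gives
  $\lambda d=O(\lambda+p^{1/8})$. Since $\lambda\le L/\sqrt t=o(L)$ and
  $dm=Kt\cdot\lambda d/L$, we obtain~(ii).

  If $\lambda\le p^{1/8}$, then $\lambda d=o(1)$ and~(iii) follows from
  $\Delta=O(\sigma^2)$. Otherwise $\nu\le p^{1/8}$ by~(i), so
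  $\Delta=O(p^{1/8}\sigma^2)$, while $e^{2kK\lambda d}=p^{-o(1)}$ by~(ii).
  Finally, (iv) holds because $\log N=\log\nu+(k-1)L\le\nu+kL$.
\end{proof}

\section{Removing stars}\label{sec:stars}

\begin{definition}
  A set $S\subseteq\br N$ is \emph{tame} if $\deg_S(v)\le d$ for all
  $v\in\br N$. We write $\cT$ for the event that $\bR$ is tame.
\end{definition}

Subsets of tame sets are tame. The following proposition splits the upper-tail
problem into one for tame sets and one for small sets.

\begin{proposition}\label{prop:split}
  If $s+u+dm\le t$, then
  \[
    \Pr(X\ge\mu+t)\le2p^{cm}+2\,\Pr\big(\cT\cap\{X\ge\mu+s\}\big)
    +\Pr\big(\exists W\subseteq\bR:|W|\le m,\ A_k(W)\ge u\big).
  \]
\end{proposition}

A \emph{star over} $W\subseteq\br N$ is a pair $(v,\cF)$, where $v\in\br N$ and
$\cF$ consists of $r$ pairwise disjoint members of $\cB_v$, none of which is
contained in $W$. Its \emph{body} is the set $\bigcup\cF$. Stars are rare, even
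at the increased density $q$.

\begin{lemma}\label{lem:stars}
  If $|W|\le m$, then $\sum q^{|(\bigcup\cF)\setminus W|}\le N^{-10}$, where the
  sum ranges over all stars $(v,\cF)$ over $W$.
\end{lemma}

\begin{proof}
  Fix $v$. Separating the members of $\cB_v$ that avoid $W$ from those that meet
  it, we get from Fact~\ref{fact:link} that
  \[
    \sum_{F\in\cB_v,\ F\not\subseteq W}q^{|F\setminus W|}
    \le kNq^{k-1}+k^2mq\le k^2p^{-1/16}(\nu+pm)\le k^2p^{1/16}r .
  \]
  The members of a star are disjoint, so the sum in the statement is at most
  \[
    N\cdot\frac{(k^2p^{1/16}r)^r}{r!}\le N\big(ek^2p^{1/16}\big)^r
    \le Np^{r/17}\le N^{-10},
  \]
  where the last step uses Lemma~\ref{lem:parameters}(iv).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
  Call $W$ \emph{reachable} if there is a chain
  $\emptyset=W_0\subsetneq\dotsb\subsetneq W_j=W$, with $j\ge0$, such that for
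  each $i<j$ we have $|W_i|\le m$ and $W_{i+1}$ is the union of $W_i$ and the
  body of a star over $W_i$. By Lemma~\ref{lem:stars} and induction, the chains
  with $j$ steps have total weight $\sum q^{|W_j|}\le N^{-10j}$. Hence
  \begin{equation}\label{eq:reachable}
    \sum_{W\text{ reachable}}q^{|W|}\le2 .
  \end{equation}
  As $p^{|W|}=p^{c|W|}q^{|W|}$, the probability that $\bR$ contains a reachable
  set with more than $m$ elements is at most $2p^{cm}$.

  Suppose that $\bR$ contains no such set, and let $W$ be a maximal reachable
  subset of $\bR$. Then $|W|\le m$, and no star over $W$ has its body in $\bR$.
  By Fact~\ref{fact:link}, for every $v\in\br N$, fewer than $k^3r\le d$ members
  of $\cB_v$ lie in $\bR$ but not in $W$. This has two consequences. First,
  $\bR\setminus W$ is tame. Second, each $v\in W$ belongs to at most $d$
  progressions that lie in $\bR$ but not in $W$, so
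  \[
    X\le A_k(\bR\setminus W)+A_k(W)+dm .
  \]
  If $X\ge\mu+t$, it follows that $A_k(W)\ge u$ or
  $A_k(\bR\setminus W)\ge\mu+s$. The first possibility accounts for the last
  term in the proposition.

  For the second, note that
  $\Pr(\bR=W\cup S)=\big(\frac p{1-p}\big)^{|W|}\Pr(\bR=S)\le q^{|W|}\Pr(\bR=S)$
  whenever $W$ and $S$ are disjoint. Summing over all reachable $W$ and all tame
  $S$ with $A_k(S)\ge\mu+s$, and using~\eqref{eq:reachable}, we obtain the
  middle term.
\end{proof}

\section{The tilting argument}\label{sec:tilt}

For $\theta\ge0$, define a function $\Lambda$ and a probability measure
$\Pr_\theta$ by
\[
  \Lambda(\theta)\coloneqq\log\Ex\big[e^{\theta(X-\mu)}\1_\cT\big]
  \qquad\text{and}\qquad
  \frac{d\Pr_\theta}{d\Pr}\coloneqq e^{\theta(X-\mu)-\Lambda(\theta)}\1_\cT .
\]
Then $\Lambda'(\theta)=\Ex_\theta[X]-\mu$ and
$\Lambda''(\theta)=\Var_\theta(X)\ge0$. By Markov's inequality,
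\begin{equation}\label{eq:chernoff}
  \Pr\big(\cT\cap\{X\ge\mu+s\}\big)\le e^{\Lambda(\theta)-\theta s}.
\end{equation}

\begin{proposition}\label{prop:tilt}
  We have $\Lambda(0)=o(1)$ and, uniformly for $0\le\theta\le K\lambda$,
  \[
    \Lambda'(\theta)=(1+o(1))\,\sigma^2(e^\theta-1)+o(1).
  \]
\end{proposition}

\begin{proof}
  For $S\subseteq\br N$, let $D_S\coloneqq A_k(\bR\cup S)-X\ge0$ and let $G_S$
  be the indicator of the event that $\bR\cup S$ is tame. Under $\Pr$,
  conditioning on $S\subseteq\bR$ amounts to replacing $\bR$ by $\bR\cup S$.
  Since $G_S=G_S\1_\cT$, this gives the identity
  \begin{equation}\label{eq:plant}
    \Pr_\theta(S\subseteq\bR)
    =p^{|S|}\,\Ex\big[e^{\theta(X+D_S-\mu)-\Lambda(\theta)}G_S\big]
    =p^{|S|}\,\Ex_\theta\big[e^{\theta D_S}G_S\big].
  \end{equation}
  If $G_S=1$, then $D_S\le\sum_{v\in S}\deg_{\bR\cup S}(v)\le d|S|$. So, by
  Lemma~\ref{lem:parameters}(ii),
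  \begin{equation}\label{eq:above}
    \Pr_\theta(S\subseteq\bR)\le(pe^{\theta d})^{|S|}\le q^{|S|}.
  \end{equation}

  Suppose now that $|S|\le k$ and $G_S=0$. Then some $\cB_v$ has more than
  $2k^3r$ members inside $\bR\cup S$, and at most $k^3$ of them meet $S$. By
  Fact~\ref{fact:link}, $\bR$ contains the body of a star over $\emptyset$. By
  Lemma~\ref{lem:stars} and~\eqref{eq:above}, this has probability at most
  $N^{-10}$ under $\Pr_\theta$. The same bound holds under $\Pr$, because
  $p\le q$. Taking $S=\emptyset$ shows that $\Lambda(0)=\log\Pr(\cT)=o(1)$.
  Using~\eqref{eq:plant}, we also obtain
  \begin{equation}\label{eq:below}
    \Ex_\theta[G_S]\ge1-N^{-10}
    \quad\text{and}\quad
    \Pr_\theta(S\subseteq\bR)\ge(1-N^{-10})p^{|S|}
    \qquad\text{for }|S|\le k .
  \end{equation}

  It remains to estimate $\Ex_\theta[X]$. By~\eqref{eq:plant} and the definition
  of $D_B$,
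  \begin{equation}\label{eq:mean}
    \Ex_\theta[X]=\sum_Bp^k\,\Ex_\theta\big[e^{\theta D_B}G_B\big]
    \qquad\text{and}\qquad
    D_B=\sum_{B':\,B'\cap B\ne\emptyset}
    \big(\1[B'\setminus B\subseteq\bR]-\1[B'\subseteq\bR]\big).
  \end{equation}

  For the upper bound, let $J_B$ count the progressions $B'\ne B$ that meet $B$
  and satisfy $B'\setminus B\subseteq\bR$. We have $D_B\le1+J_B$, and $D_B\le kd$
  when $G_B=1$. The mean value theorem therefore gives
  $e^{\theta D_B}G_B\le e^\theta+\theta e^{k\theta d}J_B$. Moreover,
  $\sum_Bp^k\,\Ex_\theta[J_B]\le e^{k\theta d}\Delta$ by~\eqref{eq:above}. Since
  $\theta\le e^\theta-1$, Lemma~\ref{lem:parameters}(iii)
  and~\eqref{eq:variance} yield
  \[
    \Ex_\theta[X]-\mu\le(e^\theta-1)\big(\mu+e^{2k\theta d}\Delta\big)
    =(1+o(1))\,\sigma^2(e^\theta-1).
  \]

  For the lower bound, we use $e^{\theta D_B}\ge1+(e^\theta-1)D_B$, which holds
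  because $D_B$ is a nonnegative integer. As $D_B\le N^2$, it follows
  from~\eqref{eq:above}--\eqref{eq:mean} that
  \[
    \Ex_\theta[D_BG_B]
    \ge\sum_{B':\,B'\cap B\ne\emptyset}\big((1-N^{-10})p^{|B'\setminus B|}-q^k\big)-N^{-8}
    \ge(1-o(1))\sum_{B':\,B'\cap B\ne\emptyset}p^{|B'\setminus B|}.
  \]
  The last step uses that $q^k=o(p^{k-1})$, that $|B'\setminus B|\le k-1$, and
  that the term $B'=B$ contributes $1$ to the final sum. Multiplying by $p^k$
  and summing over $B$, we conclude that
  \[
    \Ex_\theta[X]\ge(1-N^{-10})\mu+(1-o(1))(e^\theta-1)(\mu+\Delta).
  \]
  Since $\mu\le N^2$ and $\mu+\Delta=(1+o(1))\sigma^2$, this is the required
  bound.
\end{proof}

\section{The localised regime}\label{sec:local}

In this section, we prove Theorem~\ref{thm:main}(b). Put
$\kappa\coloneqq\log(1+t/\sigma^2)$. By~\eqref{eq:Po}, we have
$\kappa\ge I/t\gg L/\sqrt t$. Hence
\[
  \lambda=L/\sqrt t\ll\kappa,\qquad m=K\sqrt t,\qquad\nu=o(\sqrt t),
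\]
where the last estimate is due to Lemma~\ref{lem:parameters}(i). Write
$n_0\coloneqq\sqrt{2(k-1)t}$ and fix an arbitrary $\eps\in(0,1/4)$.

\subsection{Proof of the lower bound in the localised regime}

Let $n\coloneqq\min\{N,\lceil(1+\eps)n_0\rceil\}$. We claim that
\begin{equation}\label{eq:interval}
  \Pr(X\ge\mu+t)\ge p^n/2\qquad\text{and}\qquad\Psi(t)\le n .
\end{equation}
If $n=N$, both follow from $\mu+t\le|\APk|$. Otherwise,
$(1+\eps)t\le A_k(\br n)=O(t)$ by Lemma~\ref{lem:extremal}. Conditioned on
$\br n\subseteq\bR$, the variable $X$ is distributed as
\[
  A_k(\bR\cup\br n)\ge X+A_k(\br n)-A_k(\bR\cap\br n).
\]
The right-hand side has mean $\mu+(1-p^k)A_k(\br n)\ge\mu+t$, so $\Psi(t)\le n$.
Further, with probability $1-o(1)$, we have $X\ge\mu-\eps t/2$ by Chebyshev's
inequality and $A_k(\bR\cap\br n)\le\eps t/2$ by Markov's inequality. This
proves~\eqref{eq:interval}, and with it the lower bound on the tail probability.

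To determine $\Psi(t)$, consider any $U$ with $|U|\le(1-\eps)n_0$. At most
$kN|U|$ progressions meet $U$ in one element, and at most $k^2|U|^2$ meet it in
more than one. Thus, by Lemma~\ref{lem:extremal},
\[
  \Ex[X\mid U\subseteq\bR]-\mu\le A_k(U)+k\nu|U|+k^2p|U|^2
  \le(1-\eps)^2t+o(t)<t .
\]
As $\eps$ was arbitrary, $\Psi(t)=(1+o(1))n_0$.

\subsection{Proof of the upper bound in the localised regime}

For $T\subseteq\br N$, let $\langle T\rangle$ be the union of all progressions
that contain at least two elements of $T$, so that
$|\langle T\rangle|\le k^3|T|^2$. The next lemma shows that most progressions in
a small set lie in $\langle T\rangle$ for some much smaller set $T$.

\begin{lemma}\label{lem:fingerprint}
  If $|W|\le m$ and $0<a\le\sqrt m$, then there is a set $T\subseteq W$ with
  \[
    |T|\le3a\sqrt m
    \qquad\text{and}\qquad
    A_k(W\cap\langle T\rangle)\ge A_k(W)-3k^3m^2/a^2 .
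  \]
\end{lemma}

\begin{proof}
  Put each element of $W$ into $T$ independently with probability
  $\rho\coloneqq a/\sqrt m$, so that $\Ex|T|\le a\sqrt m$. For each $v\in W$,
  there are at least $\deg_W(v)/k^3$ pairwise disjoint members of $\cB_v$ inside
  $W$. Each has $k-1\ge2$ elements, and $v\in\langle T\rangle$ as soon as one of
  them has two elements in $T$. Using $xe^{-\alpha x}\le1/\alpha$, we get
  \[
    \Ex\big[A_k(W)-A_k(W\cap\langle T\rangle)\big]
    \le\sum_{v\in W}\deg_W(v)\,e^{-\rho^2\deg_W(v)/k^3}
    \le\frac{k^3m}{\rho^2}=\frac{k^3m^2}{a^2}.
  \]
  By Markov's inequality, each of the two required inequalities fails with
  probability at most $1/3$.
\end{proof}

Set $K\coloneqq k/(c\eps)$. Since $dm=o(t)$, we may apply
Proposition~\ref{prop:split} with $s=\eps t$ and $u=(1-2\eps)t$. The first term
is $2p^{cm}\le2p^{n_0}$, because $n_0\le k\sqrt t$.

For the second term, recall that $\sigma^2(e^\kappa-1)=t$ and $\lambda\ll\kappa$.
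By convexity, $\sigma^2(e^{K\lambda}-1)\le(K\lambda/\kappa)t=o(t)$.
Proposition~\ref{prop:tilt} now gives
$\Lambda(K\lambda)\le\Lambda(0)+K\lambda\Lambda'(K\lambda)\le o(\lambda t)$. As
$\lambda t=\sqrt t\,L$, it follows from~\eqref{eq:chernoff} that
\[
  \Pr\big(\cT\cap\{X\ge\mu+\eps t\}\big)\le p^{(\eps K-o(1))\sqrt t}\le p^{n_0}.
\]

For the third term, fix a constant $a>0$ with $3k^3K^2/a^2\le\eps$. Suppose that
$W\subseteq\bR$ satisfies $|W|\le m$ and $A_k(W)\ge(1-2\eps)t$, and let $T$ be
given by Lemma~\ref{lem:fingerprint}. The set
$U\coloneqq W\cap\langle T\rangle\subseteq\bR$ satisfies
$A_k(U)\ge(1-3\eps)t$, so $|U|\ge\sqrt{1-3\eps}\,n_0$ by
Lemma~\ref{lem:extremal}. Choosing first $T$ and then a subset of
$\langle T\rangle$, we see that the number of possibilities for $U$ is at most
\[
  (N+1)^{3a\sqrt m}\cdot2^{9k^3a^2m}
  =\exp\big(O(t^{1/4}\log N+\sqrt t)\big)=\exp\big(o(\sqrt t\,L)\big).
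\]
Here we used that $\log N=\log\nu+(k-1)L\le\log t+kL=o(t^{1/4}L)$. A union bound
over $U$ controls the third term, and altogether
\[
  \Pr(X\ge\mu+t)\le4p^{n_0}+p^{(\sqrt{1-3\eps}-o(1))n_0}.
\]
As $\eps$ was arbitrary, Theorem~\ref{thm:main}(b) follows.\qed

\section{The Gaussian and Poisson regimes}\label{sec:global}

In this section, we prove Theorem~\ref{thm:main}(a). Set $K\coloneqq1/c$.
By~\eqref{eq:Po}, we have $\log(1+t/\sigma^2)\le2I/t\ll L/\sqrt t$. Hence
\[
  \lambda=\log(1+t/\sigma^2),\qquad I\le\lambda t\le2I,\qquad m=o(\sqrt t).
\]
The definition of $I$ gives $\sigma^2(e^\lambda-1-\lambda)=\lambda t-I$.
Integrating the estimate of Proposition~\ref{prop:tilt} over $[0,\lambda]$, and
recalling that $t$ and $I$ tend to infinity, we find that
\begin{equation}\label{eq:Lambda}
  \Lambda(\lambda)=(1+o(1))(\lambda t-I)+o(1+\lambda)=\lambda t-I+o(I).
\end{equation}

\subsection{Proof of the lower bound in the Gaussian and Poisson regimes}

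Fix $\eps\in(0,1/4)$ and, for $i\in\{1,2\}$, let
$\theta_i\coloneqq\log\big(1+(1+i\eps)t/\sigma^2\big)$. By concavity of the
logarithm,
\[
  \lambda\le\theta_1<\theta_2\le(1+2\eps)\lambda
  \qquad\text{and}\qquad
  \theta_2-\theta_1\ge\frac{\eps t}{\sigma^2+2t}.
\]
Proposition~\ref{prop:tilt} gives $\Lambda'(\theta_i)=(1+i\eps+o(1))t$. By the
mean value theorem, some $\theta\in(\theta_1,\theta_2)$ satisfies
\[
  \Var_\theta(X)=\Lambda''(\theta)
  =\frac{\Lambda'(\theta_2)-\Lambda'(\theta_1)}{\theta_2-\theta_1}
  =O(\sigma^2+t)=o(t^2).
\]
The number $\Ex_\theta[X]-\mu=\Lambda'(\theta)$ lies between
$\Lambda'(\theta_1)$ and $\Lambda'(\theta_2)$. By Chebyshev's inequality, the
event $\cA\coloneqq\{t\le X-\mu\le(1+3\eps)t\}$ therefore has
$\Pr_\theta(\cA)\ge1/2$. Consequently,
\[
  \Pr(X\ge\mu+t)\ge\Pr(\cA\cap\cT)
  =\Ex_\theta\big[e^{\Lambda(\theta)-\theta(X-\mu)}\1_\cA\big]
  \ge\tfrac12e^{\Lambda(\theta)-(1+3\eps)\theta t}.
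\]
Since $\Lambda$ is convex and $\Lambda'(\lambda)=(1+o(1))t>0$, we have
$\Lambda(\theta)\ge\Lambda(\lambda)$. Also
$(1+3\eps)\theta\le(1+7\eps)\lambda$. By~\eqref{eq:Lambda},
\[
  \log\Pr(X\ge\mu+t)\ge-I-7\eps\lambda t-o(I)\ge-(1+15\eps)I .
\]
As $\eps$ was arbitrary, this is the required lower bound.

\subsection{Proof of the upper bound in the Gaussian and Poisson regimes}

Apply Proposition~\ref{prop:split} with $u=m^2+1$ and
$s=t-u-dm=(1-o(1))t$. The third term vanishes by Lemma~\ref{lem:extremal}, and
$p^{cm}=e^{-\lambda t}\le e^{-I}$. By~\eqref{eq:chernoff}
and~\eqref{eq:Lambda},
\[
  \Pr(X\ge\mu+t)\le2e^{-I}+2e^{\Lambda(\lambda)-\lambda s}=e^{-(1+o(1))I}.
\]
This completes the proof of Theorem~\ref{thm:main}, and hence of
Theorem~\ref{thm:HMS}.\qed

\end{document}
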